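# On non-classical curves of large genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $m$ be the first Weierstrass non-gap at a general point of a curve of genus $g$ over an algebraically closed field. One always has $g\le m(m-1)/2$. It is shown that, for each $\varepsilon>0$, every curve of sufficiently large genus with $g\ge\varepsilon m^2$ is a quotient of a Hermitian curve by a group of order at most $1/(2\varepsilon)$. Previously, such a conclusion was known for curves assumed to be maximal over a finite field. The result also classifies the curves of large genus that come within a constant factor of Re's bound for a nilpotent Cartier operator.

**1.** Let $X$ be a projective irreducible nonsingular curve of genus $g\ge2$ over an algebraically closed field of characteristic $p$. All but finitely many points of $X$ have the same Weierstrass semigroup. Let $m=m(X)$ be its least positive element. The curve is *classical* if $m=g+1$, which always holds when $p=0$ or $p>2g-2$. Non-classical curves were discovered by F. K. Schmidt [Sch]. Those of genus three and four were determined by Komiya [Ko], and further families appear in [GV]. No general classification is known.

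There are two familiar reasons for $m$ to be small.

- (1.1) If $X$ is $\mathbb F_{q^2}$-maximal, then $m\le q$ [FGT, §1].
- (1.2) If the Cartier operator on regular differentials satisfies $\mathcal C^r=0$, then $m\le p^r$. Indeed, the $r$-th power of Frobenius then kills $H^1(X,\mathcal O_X)$. So, for a local parameter $z$ at any point, $z^{-p^r}$ is the polar part of a function with no other pole.

In the first case $g\le q(q-1)/2$, and equality characterizes the Hermitian curve
$$\mathcal H_q:\quad x_0^{q+1}+x_1^{q+1}+x_2^{q+1}=0$$
[RS]. The next genera were studied in [FGT] and [KT]. Recently Ma and Wang [MW, Thm. A] proved that, for $q\ge125$, every maximal curve with $2g>q^{5/3}-2q+q^{2/3}$ is a Galois quotient of $\mathcal H_q$. These results rest on the linear equivalence $qP+\mathrm{Fr}(P)\sim(q+1)P_0$.

In the second case $g\le p^r(p^r-1)/2$, by Ekedahl [E] for $r=1$ and by Re [Re] in general. Here neither a finite field nor a linear equivalence is given. We know of no classification of the curves that attain or approach Re's bound when $r>1$.

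In this paper we classify the curves for which $m$ has the smallest possible order of magnitude, namely $\sqrt g$. No arithmetic hypothesis is made.

**Theorem.** *For every $\varepsilon>0$ there is a constant $g_0(\varepsilon)$, independent of the ground field, with the following property. If*
$$g\ge g_0(\varepsilon)\qquad\text{and}\qquad g\ge\varepsilon\, m(X)^2,$$
*then $p>0$ and $X\cong\mathcal H_q/G$, where $q$ is a power of $p$ and $G\subseteq\operatorname{Aut}(\mathcal H_q)$ has order at most $1/(2\varepsilon)$.*

Thus a condition on the generic gap sequence alone forces the curve to be defined over a finite field and to be maximal. From (1.2) we obtain

**Corollary 1.** *A curve with $\mathcal C^r=0$ and $g\ge\max\{g_0(\varepsilon),\varepsilon p^{2r}\}$ is a quotient of a Hermitian curve by a group of order at most $1/(2\varepsilon)$. In particular, it is supersingular.*

Our proof does not give a value for $g_0(\varepsilon)$, and for curves already known to be maximal the range in [MW] is wider. In §4 we settle the extremal case in every genus. In §5 we prove a converse.

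We place $X$ on a surface of bounded degree and find a family of curves having high contact with it. From this family we recover a Frobenius morphism, and we finish by counting points. Castelnuovo's bound is used to limit the dimensions of multiples of a linear series, as in [AT, §2]. For maximal curves, such a surface and family are also central to [MW], whose results we do not use. The covering in Claim 1 is a finite stable extension of the kind studied in difference algebra by Babbitt [B]. The link between irreducibility of Frobenius specializations and the Lang–Weil estimate was pointed out by Hrushovski; see [Z, §4.3] and [HHYZ].

We use the following standard results.

- *Castelnuovo's bound*, valid in every characteristic [Ra, Cor. 2.8]: a nondegenerate integral curve of degree $n$ in $\mathbb P^r$, $r\ge2$, has geometric genus at most $n^2/(2r-2)$.
- *The $p$-adic criterion* [SV, Cor. 1.9]: if $\epsilon$ is a generic order of a linear series and $\binom{\epsilon}{\mu}\not\equiv0\pmod p$, then $\mu$ is a generic order.
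- *The Lang–Weil estimate* [LW]: a geometrically irreducible subvariety of dimension $n$ and bounded degree in a fixed projective space has at most $(1+o(1))q^n$ points over $\mathbb F_q$, as $q\to\infty$.

**2. Proof of the Theorem.** We work with sequences $X=(X_i)$ of curves over uncountable algebraically closed fields $\Omega_i$. Fix a non-principal ultrafilter on the indices. We suppress $i$, and all assertions are meant for almost all $i$. This applies in particular to the word "bounded" and to the symbols $O$, $o$ and $\asymp$.

Let $\Omega$ be the ultraproduct of the $\Omega_i$. A projective variety over $\Omega$ amounts to a sequence of varieties of bounded degree in a fixed projective space. This correspondence respects dimension, irreducibility, reducedness, smoothness and intersection numbers; cf. [DS]. Surfaces, and divisors on them, are taken over $\Omega$ unless we say otherwise. Field-theoretic terms applied to ultraproducts have their ordinary meaning. For instance, an algebraic element has bounded degree.

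Call $X$ *admissible* if $g$ is unbounded and $m=O(\sqrt g)$. Such an $X$ is non-classical, so each $\Omega_i$ has positive characteristic $p=p_i$. Let $X$ be admissible, and let $\Omega(X)$ be the ultraproduct of its function fields.

**Lemma 1.** *We have $g\asymp m^2$. The functions of degree $O(m)$ form a field $\Lambda$ which is algebraically closed in $\Omega(X)$ and finitely generated of transcendence degree two over $\Omega$.*

*Proof.* Let $u$ have polar divisor $mP_1$, where $P_1$ is not a Weierstrass point. By minimality of $m$, the function $u$ is separating. Let $P_2\ne P_1$ be a non-Weierstrass point at which $u$ is unramified, and let $v$ have polar divisor $mP_2$. Over $\Omega_i(u,v)$ the point $P_2$ is both totally ramified and unramified. Hence $u,v$ generate each function field, and $g\le(m-1)^2$. They are algebraically independent over $\Omega$, because $g$ is unbounded.

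The set $\Lambda$ is clearly a field. The poles of a root of a monic polynomial are bounded by the sum of the polar divisors of the coefficients. So $\Lambda$ is algebraically closed in $\Omega(X)$.

If $1,u,v\in\mathcal L(D)$, Castelnuovo's bound gives
$$\dim\mathcal L(D)\le 2+(\deg D)^2/(2g).\tag{2.1}$$
Let $f_1=1,\dots,f_N\in\Lambda$ be linearly independent over $\Omega(u,v)$. For a fixed integer $a$, the functions $f_ju^\alpha v^\beta$ with $0\le\alpha,\beta\le a$ lie in a space $\mathcal L(D)$ with $\deg D\le(2a+c)m$, where $c$ is independent of $a$. Thus
$$N(a+1)^2\le2+c'(2a+c)^2,$$
where $c'$ bounds $m^2/(2g)$. Letting $a$ grow gives $N\le4c'$. Hence $\Lambda$ is finite over $\Omega(u,v)$. ∎

Let $S$ be a nonsingular projective model of $\Lambda$. We obtain a morphism $X\to S$, birational onto its image. The image lies on no divisor of $S$, and $D\cdot X=O(m)$ for each divisor $D$. We write $D|_X$ for the pull-back.

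Choose countable algebraically closed fields $k_i\subset\Omega_i$ over which these data are defined, and let $k$ be their ultraproduct. A point of $X$ is *generic* if it is not $k$-rational. Its image is then a generic point of $S$ over $k$. All generic points of $X$ are conjugate under sequences of automorphisms of $\Omega_i/k_i$. Conjugate divisors of $S$ are numerically equivalent.

Near a generic point $P$, the map $X\to S$ is an embedding. Hence, for effective divisors $D,D'$ with no common component,
$$\min\{v_P(D|_X),\,v_P(D'|_X)\}\le(D\cdot D')_P.\tag{2.2}$$

**Lemma 2.** *After finitely many blow-ups of $S$ at $k$-points, the following holds for every generic $P\in X$. There is a unique integral curve $T_P$ on $S$ such that $v_P(T_P|_X)$ is unbounded. It contains no $k$-point, and*
$$T_P|_X=qP+R_P,\qquad P\notin\operatorname{Supp}(R_P),$$
*where $\deg R_P$ is bounded, $q\asymp m$ and $q\le m+O(1)$.*

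*Proof.* Uniqueness follows from (2.2). A function with polar divisor $mP$ belongs to $\Lambda$. Let $D_0$ and $D_\infty$ be its divisors of zeros and poles on $S$. Then
$$D_\infty|_X=mP+\min\{D_0|_X,D_\infty|_X\}.$$
By (2.2), the part of the last term supported at generic points has bounded degree. So some component $T_P$ of $D_\infty$ meets $X$ at $P$ with a multiplicity $q$ as stated. It has bounded total multiplicity at the other generic points.

Choose a generic $P'\notin T_P$. Every $k$-point of $T_P$ lies on the conjugate curve $T_{P'}$. Blowing it up lowers the non-negative integer $T_P\cdot T_{P'}$. After finitely many steps no such point remains. ∎

The integer $q=q(X)$ does not depend on $P$, $S$ or $k$. We state the next lemma so that it also applies to coverings of $X$.

**Lemma 3.** *Let $Y$ be a sequence of curves of unbounded genus, mapped birationally onto its image in a nonsingular projective surface $S'$, everything being defined over $k$. Suppose that the image has degree $O(q)$, with $q$ unbounded. Let $T\subset S'$ be an integral curve without $k$-points such that $T|_Y=qP+R$, with $P$ generic and $R\ge0$ of bounded degree. Then*
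$$T^2>0,\qquad 2g(Y)\le q^2+O(q),\qquad m(Y)=O(q).$$

*Proof.* The curve $T$ has a conjugate different from itself, so $T^2\ge0$. Suppose that $T^2=0$. Then distinct conjugates of $T$ are disjoint. Let $A$ be a nonsingular hyperplane section defined over $k$, and let $y\in T\cap A$. An automorphism fixing $y$ fixes $T$, and therefore fixes $P$. So the coordinates of $P$ are purely inseparable over $k_i(y)$. This gives $g(Y)\le g(A)$, a contradiction.

By the Hodge index theorem, the image of $Y$ has self-intersection at most $(T\cdot Y)^2$. Adjunction gives the second assertion.

Finally, $T$ is nef and big, so $h^0(nT)\ge n\deg R+2$ for some fixed $n$. Restriction to $Y$ is injective. Hence $\dim\mathcal L(nqP)\ge2$. ∎

We write $T$ for the numerical class of $T_P$, and put $t:=T^2\ge1$.

Fix a generic point $P$. Let $K\subset\Omega$ be the ultraproduct of the fields $k_i(P_i)\cong k_i(X_i)$. Let $L=k(P)$ be the field generated by the coordinates of $P$ as a point of $S$. By linear disjointness, $L$ consists of the elements of $K$ of degree $O(m)$. In particular, $L$ is algebraically closed in $K$.

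**Lemma 4.** *The integer $q$ is a power of $p$. Let $\sigma$ be the $q$-th power automorphism of $\Omega$. Then $T_P$ is the locus of $P$ over $\sigma K$, and it is defined over $\sigma L$.*

*Proof.* Let $A$ be a sufficiently ample divisor over $k$, and consider the series cut out on $X$ by $V=H^0(S,A)$. A member not containing $T_P$ has order at most $A\cdot T$ at $P$, by (2.2). A member containing $T_P$ has order at least $q$, with equality for some member. So $q$ is a generic order, and all smaller orders are bounded.

If $q$ were not a power of $p$, there would be a $\mu$ with $0<\mu<q$ and $\binom q\mu\not\equiv0\pmod p$. Both $\mu$ and $q-\mu$ would be orders, hence bounded. This is impossible.

The algebra $K_i\otimes_{K_i^q}\Omega_i$ is $\mathcal O_{X_i,P}/\mathfrak m_P^q$. Therefore the sections over $\sigma K$ that vanish at $P$ span the space of sections of order at least $q$. This space is $H^0(S,A-T_P)$. As this holds for all sufficiently ample $A$, the locus of $P$ over $\sigma K$ is $T_P$, with its reduced structure.

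The same space is the kernel of a matrix of Hasse derivatives of order at most $A\cdot T$. The derivatives are those of a basis of $V$, regarded as elements of $L$, with respect to a separating element of $L$. The entries have degree $O(g+m)=O(q^2)$. Thus the ratios of the Plücker coordinates of the kernel are $q$-th powers of degree $O(q^2)$. Their $q$-th roots have degree $O(q)$, so they lie in $L$. ∎

Let $I\subset S\times S^\sigma$ be the locus of $(P,\sigma P)$ over $k$. Denote its fibres by $I_c\subset S$ and $I^x\subset S^\sigma$, for $c\in S^\sigma$ and $x\in S$. By Lemma 4, $I$ is a prime divisor and $I_{\sigma P}=T_P$. The fibre $I^P$ is geometrically irreducible, since $L$ is algebraically closed in $K$.

**Lemma 5.** *The curve $X$ has a model over $\mathbb F_{q^2}$. Moreover, $I^P=\sigma(T_{P'})$ for a generic point $P'$ of $X$.*

*Proof.* Let $Z$ be a divisor on $X\times X^\sigma$ of degree $d$ over $X$ and $d'$ over $X^\sigma$. Put $\|Z\|^2=2dd'-Z^2$. By the Hodge index theorem this defines a seminorm, which vanishes on fibres. The graph of a morphism of degree $e$, in either direction, has $\|Z\|^2=2ge$.

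Suppose that $Z$ is integral, is not a fibre, and has inseparable degree $e$ over $X$. Then $Z$ is the pull-back, by the $e$-th power map on the second factor, of an integral curve $Z_0$ separable over $X$. Its degrees are $d/e$ and $d'$. The Hurwitz and adjunction formulas give $Z_0^2\ge-(2g-2)d'$. Since $Z^2=eZ_0^2$, we get
$$\|Z\|^2\le2dd'+(2g-2)d'e.\tag{2.3}$$

By Lemma 2, the pull-back of $I$ to $X\times X^\sigma$ is, up to fibres,
$$\mathcal D=\Gamma+\sum_ja_jZ_j.$$
Here $\Gamma$ is the graph of the $q$-th power map $\varphi:X\to X^\sigma$, and the sum has bounded degree over $X^\sigma$ and degree $O(q)$ over $X$. Write the class of $I$ as a difference of very ample classes. Their pull-backs are nef and have both degrees $O(q)$. Hence $\|\mathcal D\|=O(q)=O(\sqrt g)$.

On the other hand, $\|\Gamma\|=\sqrt{2gq}$. By (2.3), some component, say $Z_1$, has unbounded inseparable degree $e$ over $X$. So $I^P$ meets $X^\sigma$ with unbounded multiplicity at a generic point $\sigma P'$. By Lemma 2, $I^P=b\,\sigma(T_{P'})$ for some $b\ge1$, and
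$$\mathcal D|_{\{P\}\times X^\sigma}=bq\,\sigma P'+b\,\sigma(R_{P'}).$$
The point $\sigma P$ occurs on the left with multiplicity one. Thus $b=1$. It also follows that $Z_1$ is purely inseparable over $X$, that $a_1e=q$, and that the other $Z_j$ have bounded degree over $X$.

The curve $Z_1$ has geometric genus $g\ge2$, so it is purely inseparable over $X^\sigma$ too. Its function field is generated by those of the two factors, so one projection has degree one. As $e$ is unbounded, $Z_1$ is the graph of a purely inseparable morphism $\psi:X^\sigma\to X$ of degree $e$.

Comparing seminorms, we find $\sqrt{2gq}=a_1\sqrt{2ge}+O(\sqrt g)$. That is, $\sqrt q=\sqrt{a_1q}+O(1)$. Hence $a_1=1$ and $e=q$.

Now $\psi\varphi$ is a purely inseparable endomorphism of $X$ of degree $q^2$. By Lang's theorem, applied to the tricanonical system, it is the Frobenius morphism of a model over $\mathbb F_{q^2}$. ∎

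The theorem now reduces to the following statement.

**Proposition 1.** *Let $X$ be admissible and $q=q(X)$. One of the following holds:*

1. *$X\cong\mathcal H_q$;*
2. *there is a Galois covering $Y\to X$ of bounded degree at least two such that $Y$ is admissible, $q(Y)\le q$, and every automorphism of $X$ lifts to $Y$.*

Indeed, suppose that the theorem fails for some $\varepsilon$. After extending the ground fields, counterexamples of increasing genus form an admissible sequence $X$. Apply Proposition 1 repeatedly. Each covering at least doubles the genus minus one. By Lemma 3, all genera in the tower are at most $(1/2+o(1))q^2$. Since $g\asymp q^2$, the process stops after finitely many steps, at a curve $\mathcal H_{q'}$.

The whole tower is Galois, because automorphisms lift at each step. Thus
$$X\cong\mathcal H_{q'}/G,\qquad |G|\text{ bounded},\qquad q'\le m+O(1).\tag{2.4}$$
The Hurwitz formula gives $|G|(2g-2)\le q'^2$, so $|G|\le(1+o(1))/(2\varepsilon)$. A bounded integer is constant for almost all $i$. Hence $|G|\le1/(2\varepsilon)$, contrary to the choice of $X$. ∎

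**3. Proof of Proposition 1.** By Lemmas 4 and 5, the generic fibres $I_c$ and $I^x$ are integral curves of classes $T$ and $\sigma T$, and they contain no $k$-point. It follows that

(3.1) *if $c$ is generic and $y$ is independent of $c$ over $k$, then $y\notin I_c$; the same holds for the fibres $I^x$.*

Otherwise the locus of $y$ over $k$ would lie on every fibre.

Put $S_j=S^{\sigma^j}$ and $x_j=\sigma^jP$ for $j\in\mathbb Z$. For $a<b$, let $\Pi_{a,b}\subset S_a\times\dots\times S_b$ be the locus of $(x_a,\dots,x_b)$ over $k$.

**Fact 1.**

1. *$\Pi_{a,b}$ has dimension $b-a+2$. For $a<j<b$, it coincides with $\Pi_{a,j}\times_{S_j}\Pi_{j,b}$ over the generic point of $S_j$.*
2. *The generic fibres of $\Pi_{a,b}$ over $S_a$ and over $S_b$ are geometrically irreducible.*
3. *If $b\ge a+2$, then $\Pi_{a,b}\to S_a\times S_b$ is dominant.*

*Proof.* By Lemma 4, the locus of $x_j$ over $\sigma^{j+1}K$ is a geometrically integral curve defined over $k(x_{j+1})$. The field $\sigma^{j+1}K$ contains the coordinates of all later points. This proves (1), and (2) for $S_b$. For $S_a$, use that $\sigma^aL$ is algebraically closed in $\sigma^aK$.

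For (3), take independent generic points $y\in S_0$ and $y'\in S_2$. The curves $I^y$ and $(I^\sigma)_{y'}$ on $S_1$ have intersection number $t>0$. By (3.1), a common point $c$ is generic on $I^y$, hence generic on $S_1$. So $(y,c,y')\in\Pi_{0,2}$ by (1). The general case follows by twisting and induction, using (1). ∎

For $n\ge2$, let $d_n$ be the number of irreducible components of the geometric generic fibre of $\Pi_{0,n}\to S_0\times S_n$.

**Claim 1.** *There is a finite Galois extension $\tilde L\subset\Omega$ of $L$, of degree $d$ say, such that $d_n=d$ for all large $n$ and*
$$\tilde L\cdot\sigma L=L\cdot\sigma\tilde L.\tag{3.2}$$
*It is determined by $k$, $L$ and $\sigma$.*

*Proof.* Let $\kappa_a$ be the algebraic closure of $k(x_a)$. For $a\le j-2$, let $E_{a,j}$ be the separable algebraic closure of $\kappa_a(x_j)$ in $\kappa_a(x_a,\dots,x_j)$. By Fact 1, it defines a connected covering of the generic point of $S_j$ over $\kappa_a$, of degree $d_{j-a}$. The sheets of this covering correspond to the components of the fibre of $\Pi_{a,j}$ over $(x_a,x_j)$. For $b\ge j+2$ we obtain in the same way a connected covering over $\kappa_b$, of degree $d_{b-j}$.

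The points $x_a,x_j,x_b$ are independent. By Fact 1(1), the components of the fibre of $\Pi_{a,b}$ over $(x_a,x_b)$ correspond to the components of the fibre product of these two coverings, taken over $\overline{\kappa_a\kappa_b}$. So $d_{n+n'}$ is the number of orbits of a group on the product of two transitive sets of sizes $d_n$ and $d_{n'}$. In particular,
$$d_{n+n'}\le\min\{d_n,d_{n'}\}.$$
Thus $d_n$ equals its minimum value $d$ for all large $n$.

For $a\ll j\ll b$ there are $d$ orbits, so each of them is the graph of an isomorphism. The two coverings are therefore isomorphic and Galois. They are defined over the fields $\kappa_a$ and $\kappa_b$, which are linearly disjoint over $k$. Specializing the second covering to $k$ shows that both come from a covering over $k$. This covering is independent of $a$ and $b$. Let $\tilde L$ be its function field for $j=0$. Then $E_{a,j}=\kappa_a\cdot\sigma^j\tilde L$ for $a\ll j$.

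Now take $a\ll0$. By Fact 1(1), the separable algebraic closure of $\kappa_a(x_0,x_1)$ in $\kappa_a(x_a,\dots,x_1)$ is $E_{a,0}(x_1)$, which has degree at most $d$. It contains $E_{a,1}(x_0)$. The latter has degree $d$, because $\kappa_a(x_0,x_1)$ is regular over $\kappa_a(x_1)$. So the two fields coincide. Since $\kappa_a$ is linearly disjoint from $\overline{k(x_0,x_1)}$ over $k$, we obtain (3.2). ∎

**Claim 2.** *If $d\ge2$, then item (2) of Proposition 1 holds.*

*Proof.* As $L$ is algebraically closed in $K$, the field $\tilde K=K\tilde L$ is Galois of degree $d$ over $K$. It defines a Galois covering $Y\to X$, with a generic point $\tilde P$ over $P$.

An automorphism of $X$ acts on $K$ and preserves $L$. Extend it to each $\Omega_i$. The extension commutes with $\sigma$, so it preserves $\tilde L$ and $\tilde K$. Hence the automorphism lifts to $Y$.

Let $\pi:\tilde S\to S$ be a nonsingular projective model of $\tilde L$. Then $Y$ maps birationally onto a curve of degree $O(q)$ in $\tilde S$. Let $\tilde T$ be the locus of $\tilde P$ over $\sigma\tilde K$. By (3.2), $\tilde T$ and $T_P$ have the same function field over $\sigma\tilde K$. So $\tilde T$ is geometrically integral and maps birationally onto $T_P$. It contains no $k$-point.

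The equations of $\tilde T$ have coefficients in $\sigma\tilde K$, so $\tilde T$ meets $Y$ at $\tilde P$ with multiplicity at least $q$. The map $\pi$ is finite and étale over $P$, and $T_P$ is nonsingular at $P$. Hence $\tilde P$ is the only point of $\tilde T$ over $P$. Since $\tilde T\le\pi^*T_P$, we conclude that
$$\tilde T|_Y=q\tilde P+\tilde R,\qquad\deg\tilde R\text{ bounded}.$$
Lemma 3 gives $m(Y)=O(q)$. Also $g(Y)\ge g\asymp q^2$, so $Y$ is admissible.

Finally, choose the surface attached to $Y$ so that it dominates $\tilde S$. Its curve from Lemma 2 is a component of the pull-back of $\tilde T$. Hence $q(Y)\le q$. ∎

**Claim 3.** *If $d=1$, then $S$ can be chosen so that $t=1$.*

*Proof.* We first arrange that $X\to S$ and $I$ are defined over $\mathbb F_{q^n}$ for a fixed $n$. Use the model of $X$ from Lemma 5. It has $(1+o(1))q^8$ points over $\mathbb F_{q^8}$, and only $O(g^3)=O(q^6)$ Weierstrass points. So $P_1,P_2,u,v$ in Lemma 1 can be chosen over $\mathbb F_{q^8}$.

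The field $\Lambda$ is generated by finitely many elements integral over $\Omega[u,v]$. Hence it is generated by $\mathcal L(\nu m(P_1+P_2))$ for a fixed $\nu$. This space has bounded dimension by (2.1), and it has a basis over $\mathbb F_{q^8}$. So $\Lambda$ has a nonsingular model over that field. The points blown up in Lemma 2 form bounded sets stable under Frobenius, and they become rational over a bounded extension. This gives the required $S$, and $I$ is defined over the same field. The numbers $d_n$ do not depend on the model.

Let $W=(W_i)$ be the pull-back of $I$ under $x\mapsto(x,\sigma x)$:
$$W=\{x\in S:(x,\sigma x)\in I\}.$$
It contains the image of $X$. Let $Y=(Y_i)$ be a sequence of integral curves over the $k_i$ contained in $W$. Let $y$ be a generic point of $Y$, and let $K_Y$ be the ultraproduct of the fields $k_i(y_i)$. Some coordinate of $y$ is separating, and so has unbounded degree $q$ over the field of $q$-th powers. Thus
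$$y\text{ is not algebraic over }\sigma K_Y.\tag{3.3}$$

**Fact 2.**

1. *Only finitely many such $Y$ have bounded degree. In particular, each $W_i$ is a divisor. These curves occur in $W$ with bounded multiplicity.*
2. *If $Y$ has unbounded degree, then it has multiplicity one in $W$ and $T\cdot Y\ge q$. Moreover, $(y,\sigma y,\dots,\sigma^by)$ is a generic point of $\Pi_{0,b}$ for every fixed $b$.*

*Proof (Fact 2).* (1) By (3.3), $(y,\sigma y)$ is a generic point of $Y\times Y^\sigma$. Hence $Y\times Y^\sigma\subset I$.

Take independent generic points $c,c'$ of $S^\sigma$, and take $x\in I_c\cap I_{c'}$. By (3.1), $(x,c)$ is generic on $I$. We have $c'\in I^x$ and $I_{c'}\ne I_c$, so $I_c\times I^x\not\subset I$. Therefore $I$ has a dense open subset $U$ on which $I_c$ and $I^x$ are integral curves and $I_c\times I^x\not\subset I$. The surface $Y\times Y^\sigma$ cannot meet $U$. So it is one of the finitely many components of $I\setminus U$.

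Let $f$ be a local equation of $Y$. The divisor $I$ does not contain $S\times Y^\sigma$. Hence, at the generic point of $Y\times Y^\sigma$, its equation is congruent modulo $f^\sigma(c)$ to a unit times $f(x)^\nu$, with $\nu$ fixed. Since $f^\sigma(\sigma x)=f(x)^q$, the multiplicity of $Y$ in $W$ is $\nu$.

(2) Here $y$ is generic on $S$, and it lies on the integral curve $I_{\sigma y}$. By (3.3), this curve is the locus of $y$ over $\sigma K_Y$. The last assertion follows as in Fact 1(1).

In particular, $I\to S^\sigma$ is smooth at $(y,\sigma y)$. The $q$-th power map has zero differential, so $W$ is smooth at $y$. Finally, $I_{\sigma y}$ is defined over $\sigma K_Y$, so it meets $Y$ at $y$ with multiplicity at least $q$. ∎

Let $A$ be the normalization of an integral curve on $S$. The number $A\cdot W$ is the intersection number, on $A\times A^\sigma$, of the graph of the $q$-th power map with the class of $I$. In the seminorm of Lemma 5, the graph has size $O(\sqrt q)$ and the class of $I$ has bounded size. Since $I^x$ has class $\sigma T$, the Cauchy–Schwarz inequality gives
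$$A\cdot W=q\,(A\cdot T)+O(\sqrt q).$$
Thus $W$ has degree $O(q)$, and $T\cdot W=qt+O(\sqrt q)$. By Fact 2, $W$ has at most $t$ components of unbounded degree. Each has arithmetic genus $O(q^2)$.

Suppose that $t\ge2$. Since $T\cdot X=q+O(1)$, there is a component $X'$ of unbounded degree other than $X$. Replace $n$ by a fixed multiple so that $X'$ is defined over $\mathbb F_{q^n}$, and so that $n=2a$ with $a\ge3$ and $d_a=1$. The two curves meet in $O(q^2)$ points. By Weil's bound, their union has $(2+o(1))q^n$ points $y$ over $\mathbb F_{q^n}$.

To each such point attach
$$(y,\sigma y,\dots,\sigma^{n-1}y)\in S_0\times\dots\times S_{n-1}.\tag{3.4}$$
This product is a geometric model of the Weil restriction of $S$ to $\mathbb F_q$, and the points (3.4) are $\mathbb F_q$-rational.

Choose a dense open subset $\Pi^\circ$ of $\Pi_{0,a}$ that is flat over $S_0\times S_a$. Using $S_n=S_0$, form
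$$Z=\Pi^\circ\times_{S_0\times S_a}\sigma^a(\Pi^\circ)\ \subset\ S_0\times\dots\times S_{n-1}.$$
This is flat over $S_0\times S_a$, and its generic fibre is geometrically irreducible because $d_a=1$. So $Z$ is irreducible, of dimension $2(a+2)-4=n$.

By Fact 2(2), the points of $X$ or $X'$ with $(y,\dots,\sigma^ay)\notin\Pi^\circ$ are zeros of a nonzero section of a line bundle of degree $O(q^{a+1})=o(q^n)$. For all the other points, (3.4) lies on $Z$. Thus $Z$ contains $(2+o(1))q^n$ rational points. This contradicts the Lang–Weil estimate. Hence $t=1$. ∎

**Claim 4.** *If $t=1$, then $X\cong\mathcal H_q$.*

*Proof.* Fix a generic $x\in S$. Since $I^x\cdot I^y=1$, the rule $y\mapsto I^x\cap I^y$ defines a rational map $S\dashrightarrow I^x$. It is non-constant by (3.1). Its general fibres are the curves $I_c$ with $c\in I^x$, and all of them pass through $x$. A rational map from a nonsingular surface to a nonsingular projective curve of positive genus is a morphism. Therefore $I^x$ is rational, and these curves $I_c$ are linearly equivalent.

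Two independent generic points $c,c'$ lie on a common curve $I^x$ with $x$ generic. So all the generic $I_c$ belong to one complete linear system. It has no base point and has self-intersection one. Hence it defines a birational morphism $S\to\mathbb P^2$ that takes the $I_c$ to lines. By Lemma 5, its twist takes the $I^x$ to lines.

The image of $I$ in $\mathbb P^2\times\mathbb P^2$ therefore has an equation $\sum a_{jl}\,y_jc_l=0$. The matrix $(a_{jl})$ is invertible, since two independent generic fibres meet at a generic point. Thus $X$ maps birationally onto the nonsingular curve
$$\sum a_{jl}\,y_jy_l^{\,q}=0.$$
By Lang's theorem this curve is projectively equivalent to $\mathcal H_q$. ∎

Claims 2, 3 and 4 prove Proposition 1.

**4. Case $g=m(m-1)/2$.** Here no lower bound on the genus is needed. The first part of the proof is a dimension count of the type used in [AH] and [Re].

**Proposition 2.** *Every curve of genus $g\ge2$ satisfies $g\le m(m-1)/2$. If equality holds, then $m$ is a power of $p$ and $X\cong\mathcal H_m$. In particular, a curve of genus at least two that attains Re's bound is Hermitian.*

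*Proof.* Extend the ground field and take independent generic points $P_1,P_2,\dots$ of $X$. Let $u_j$ have polar divisor $mP_j$. Put
$$D_j=m(P_1+\dots+P_j),\qquad\delta_j=\dim\mathcal L(D_j)-\dim\mathcal L(D_{j-1}).$$
By Riemann–Roch, $g=\sum_j(m-\delta_j)$. For $0\le r<\min\{j,m\}$, the function
$$u_j\prod_{l\le r}\bigl(u_l-u_l(P_j)\bigr)$$
lies in $\mathcal L(D_j)$ and has a pole of order $m-r$ at $P_j$. Hence $\delta_j\ge\min\{j,m\}$, which gives the bound.

Suppose that equality holds. Then $m\ge3$ and $(\delta_1,\delta_2,\delta_3)=(1,2,3)$. So $\mathcal L(D_2)=\langle1,u_1,u_2,u_1u_2\rangle$, and there is a nonzero $s\in\mathcal L(D_2)$ with $u_3s\in\mathcal L(D_2)$.

As in Lemma 1, $|D_2|$ maps $X$ birationally onto a curve of degree $2m$ on a nonsingular quadric in $\mathbb P^3$. The pencil $|mP_3|$ is cut out by the planes through a line $\ell$, with a base divisor of degree $m$. The class of $mP_3$ varies with $P_3$. Hence $\ell$ varies, and it is not a ruling. It meets the quadric in a scheme of length two.

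The base points that move with $P_3$ are nonsingular points of the image, so together they contribute at most two. As $m\ge3$, the line $\ell$ contains a point $z$ of the image that is independent of $P_3$. There is only one such point, and $\ell$ is not tangent to a branch at $z$. So $z$ contributes its multiplicity $\mu$, and the remaining base points contribute at most one.

Projection from $z$ gives a fixed linear series containing $mP_3+R$, where $R\ge0$ has degree $m-\mu\le1$. We cannot have $R=0$, since the class of $mP_3$ varies. We obtain a morphism $F:X\to X$ such that the class of $mP+F(P)$ is constant.

Thus $F$ acts as $-m$ on the Jacobian, and has degree $m^2$. Since $g\ge2$, it is purely inseparable. So it is the Frobenius morphism of an $\mathbb F_{m^2}$-maximal model of $X$. This model has genus $m(m-1)/2$, and [RS] gives $X\cong\mathcal H_m$. The last assertion follows from (1.2). ∎

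**5.** Conversely, let $X=\mathcal H_q/G$, where $|G|$ is bounded and $q$ is large. Each nontrivial element of $G$ contributes at most $q+2$ to the degree of the different [GSX]. Hence
$$g=\frac{q^2}{2|G|}+O(q).$$
Also $m\le q$ by (1.1). So these curves satisfy $m=O(\sqrt g)$. Together with the theorem, this shows that in large genus the condition $m=O(\sqrt g)$ characterizes the quotients of Hermitian curves by groups of bounded order.

**Corollary 2.** *As $X$ runs over curves of genus tending to infinity, in all characteristics, the limit points of $g/m^2$ are exactly*
$$0\qquad\text{and}\qquad\frac1{2n},\quad n=1,2,3,\dots$$

*Proof.* A sequence with a positive limit is admissible. By (2.4) and (1.1), it satisfies $X\cong\mathcal H_q/G$ with $|G|$ bounded and $m=q+O(1)$. So the limit is $1/(2|G|)$.

Classical curves give the limit $0$. For $n\mid q+1$, consider the maximal curve
$$y^q+y=x^{(q+1)/n},$$
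of genus $(q-1)(q+1-n)/(2n)$. For large $q$, the space $\mathcal L((q+1)P_\infty)$ has basis $1,y,\dots,y^n,x$. At a general point $P$, its members through $\mathrm{Fr}(P)$ have orders $0,\dots,n-1,q$. Since $qP+\mathrm{Fr}(P)\sim(q+1)P_\infty$, we get $m=q-n+1$. These curves give the limit $1/(2n)$. ∎

**References**

[AT] M. Abdón and F. Torres, On maximal curves in characteristic two, *Manuscripta Math.* 99 (1999), 39–53.

[AH] D. Abramovich and J. Harris, Abelian varieties and curves in $W_d(C)$, *Compositio Math.* 78 (1991), 227–238.

[B] A. E. Babbitt, Finitely generated pathological extensions of difference fields, *Trans. Amer. Math. Soc.* 102 (1962), 63–81.

[DS] L. van den Dries and K. Schmidt, Bounds in the theory of polynomial rings over fields. A nonstandard approach, *Invent. Math.* 76 (1984), 77–91.

[E] T. Ekedahl, On supersingular curves and abelian varieties, *Math. Scand.* 60 (1987), 151–178.

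[FGT] R. Fuhrmann, A. Garcia and F. Torres, On maximal curves, *J. Number Theory* 67 (1997), 29–51.

[GSX] A. Garcia, H. Stichtenoth and C. P. Xing, On subfields of the Hermitian function field, *Compositio Math.* 120 (2000), 137–170.

[GV] A. Garcia and P. Viana, Weierstrass points on certain non-classical curves, *Arch. Math.* 46 (1986), 315–322.

[HHYZ] M. Hils, E. Hrushovski, J. Ye and T. Zou, Lang–Weil type estimates in finite difference fields, arXiv:2406.00880.

[Ko] K. Komiya, Algebraic curves with non-classical types of gap sequences for genus three and four, *Hiroshima Math. J.* 8 (1978), 371–400.

[KT] G. Korchmáros and F. Torres, On the genus of a maximal curve, *Math. Ann.* 323 (2002), 589–608.

[LW] S. Lang and A. Weil, Number of points of varieties in finite fields, *Amer. J. Math.* 76 (1954), 819–827.

[MW] L. Ma and Y. Wang, Maximal curves of large genus or with many automorphisms, arXiv:2612.22937.

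[Ra] J. Rathmann, The uniform position principle for curves in characteristic $p$, *Math. Ann.* 276 (1987), 565–579.

[Re] R. Re, The rank of the Cartier operator and linear systems on curves, *J. Algebra* 236 (2001), 80–92.

[RS] H.-G. Rück and H. Stichtenoth, A characterization of Hermitian function fields over finite fields, *J. Reine Angew. Math.* 457 (1994), 185–188.

[Sch] F. K. Schmidt, Zur arithmetischen Theorie der algebraischen Funktionen II, *Math. Z.* 45 (1939), 75–96.

[SV] K.-O. Stöhr and J. F. Voloch, Weierstrass points and curves over finite fields, *Proc. London Math. Soc.* 52 (1986), 1–19.

[Z] T. Zou, Pseudofinite difference fields and counting dimensions, arXiv:1806.10026.
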